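# Linear probing with tombstones from one recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Kuszmaul and Kuszmaul proved that ordered linear probing with tombstones, kept at load at most $1-1/x$ and rebuilt every $n/\operatorname{polylog}x$ insertions, has amortized expected insertion cost $\tilde O(x)$ and expected query and deletion cost $O(x)$. We give a self-contained proof with three short lemmas. The starting point is an exact recurrence for the table in which neither tombstones nor free slots appear. The same recurrence gives short proofs of their upper and lower bounds for alternating workloads and of their $O(x)$ bound for graveyard hashing.

## 1. Introduction

### The model

We use the model of [1]. The table has $n$ slots arranged in a cycle. The hash function $h$ is fully random, and the workload is fixed independently of $h$. A slot is either free or holds a *record*, which is a key or a tombstone. The *home* of a record is its hash. The load counts keys only.

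To make wraparound precise, unroll the table into an $n$-periodic table on $\mathbb Z$. A key $u$ has one copy for each home $k\equiv h(u)\pmod n$, and operations act on all copies. Records are sorted by home. Each lies at or after its home, with no free slot between its home and itself.

An operation on a key with home $i$ scans to the right from slot $i$. Its cost is the number of slots visited.

- A **query** stops at the key, at a free slot, or at a record with home greater than $i$.
- A **deletion** finds the key and turns it into a tombstone with the same home.
- An **insertion** puts the key in the first slot that is free or holds a record with home at least $i$. It pushes keys to the right until it uses up a tombstone or a free slot.

After every $R\le n$ insertions, a rebuild removes all tombstones in time $O(n)$. A *window* is the period between rebuilds. Write
$$\rho=R/n,\qquad \varepsilon=1/x .$$
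For a given window, let $Q$ be the largest expected cost of a query or deletion. Let $I$ be the expected total cost of the insertions and the rebuild, divided by $R$. We write $\log$ for $\log_2$, and take $x\ge2$ in Theorems 1 and 2.

### The theorems

**Theorem 1 (main theorem).** *For every workload whose load never exceeds $1-1/x$,*
$$Q=O(x+\rho x\log^3x),\qquad I=O(x/\rho+x\log^3x).$$
*In particular, if $R=\lceil n/\log^c x\rceil$ for any constant $c\ge3$, then $Q=O(x)$ and $I=O(x\log^c x)$.*

A *hovering* window starts at load $1-1/x$ and consists of $R$ deletion–insertion pairs and any queries. This covers alternating workloads: a trailing deletion moves nothing, and a leading insertion can be charged to the rebuild, changing $x$ and $R$ by at most constant factors.

**Theorem 2.** *For a hovering window with $\rho=\Omega(1/x)$,*
$$I=O(x\rho^{-1/2}\log^3x),\qquad Q=O(x+x\rho^{1/2}\log^3x).$$
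*If the insertions and deletions are on distinct keys and $n\ge x^4$, then $I=\Omega(x\rho^{-1/2}\log^{3/4}x)$. Under the same conditions, a negative query for a new key at the end of the window has expected cost $\Omega(x+x\rho^{1/2}\log^{3/4}x)$.*

In *graveyard hashing*, a rebuild at load $1-1/x$ also plants $n/(2x)$ tombstones with evenly spaced homes. The next rebuild comes after $n/(4x)$ insertions and deletions.

**Theorem 3.** *In graveyard hashing, every operation performed at load $1-1/x$ has expected cost $O(x)$ and amortized rebuild cost $O(x)$.*

### Previous work

Knuth [5] showed that, without deletions, an insertion at load $1-1/x$ has expected cost $\Theta(x^2)$. Our Theorems 1, 2 and 3 are Theorems 2, 1 and 3 of Bender, Kuszmaul and Kuszmaul [1], with the logarithmic factors made explicit. Their lower bounds have $\sqrt{\log\log x}$ in place of $\log^{3/4}x$, and their proof of them assumes that $n$ is sufficiently large in terms of $x$ [1, Proposition 4].

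The sharpest known bounds are due to Braverman and Kuszmaul [2]. For $x\le n^{o(1)}$ and $\rho\ge1/x$, they prove Theorem 1 with $\log^{1.5}x$ in place of $\log^3x$ and show that this is tight. They refine the reduction of [1] and add a more intricate analysis of monotone paths. We prove the theorems of [1], and do not reprove the sharper exponent of [2].

### What is new

The contribution is the proof. Both earlier analyses express the movement in the table as the *surplus* of insertions over deletions under a monotone path, minus the number of initially free slots. These two random quantities must then be controlled separately.

We treat a free slot as a tombstone whose home is its own position. This gives a recurrence that involves only the live keys. The load bound becomes a negative drift along every path, for every workload. There is then no need to count free slots, to separate long intervals from short ones, or to reorder the workload.

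| Step toward the main theorem | In [1] | Here |
|---|---|---|
| From costs to monotone paths | Lemmas 9, 10, 13, 14 | Lemma 1 and (5) |
| The freshly rebuilt table | Lemmas 1, 2, 11; Proposition 2 | Lemma 2 |
| The maximum over paths | Lemmas 3–5; Propositions 3, 5 | Lemma 3 |
| From alternating to arbitrary workloads | Proposition 7; Knuth's analysis | Not needed |

Several ideas are borrowed. Monotone paths were brought to this problem in [1]. For a static table, our recurrence is the classical overflow recursion (see [3]), and its two-variable form is familiar from last-passage percolation. Lemma 2 adapts Kingman's queueing bound [4] to a cycle. Lemma 3 uses binary expansion as in the Rademacher–Menshov inequality, where [1] uses a recursive decomposition into rectangles. The lower bound lets the slope of a path perform a random walk, as in Shor [6] and in [2].

Sections 2–4 prove Theorem 1 and the upper bounds of Theorem 2. Section 5 proves Theorem 3, and Section 6 proves the lower bounds.

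## 2. The recurrence

Fix a window. Let $A_0,\dots,A_T$ be its successive sets of keys. For a set $B$ of keys and $k\in\mathbb Z$, put
$$N_k(B)=\#\{u\in B: h(u)\equiv k \bmod n\},\qquad X_k(B)=N_k(B)-|B|/n,$$
and let $a_k(t)=N_k(A_t)$.

Call tombstones and free slots *holes*, and define the home of a free slot to be its own position. Every slot now has a home, and homes are nondecreasing along the table. Define the *overflow* $q_k(t)\ge0$ so that $k+q_k(t)$ is the last slot with home at most $k$ at time $t$. If $z_k(t)$ holes have home $k$, then counting the slots with home $k$ gives
$$q_k(t)=q_{k-1}(t)+a_k(t)+z_k(t)-1. \tag{1}$$

A deletion changes no overflow. An insertion with home $i$ uses the first hole whose home $p$ is at least $i$. Some hole exists, so $p<i+n$ by periodicity. The insertion replaces one $p$ by an $i$ in the sorted list of homes. Therefore:

> The insertion adds one to $q_i,\dots,q_{p-1}$ and their periodic copies, and changes no other overflow. No hole has its home in $[i,p)$, either before or after it.

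Call $\Delta=p-i$ the *displacement* of the insertion.

A *path ending at $i$* consists of an interval of *columns* $(j,i]$, possibly empty, and times $0\le t_{j+1}\le\dots\le t_i\le T$. Sums along a path run over its columns.

**Lemma 1.** *With $q_k(-1)=0$, we have for all $k$ and all $0\le t\le T$*
$$q_k(t)=\max\{\,q_k(t-1),\ q_{k-1}(t)+a_k(t)-1\,\}. \tag{2}$$
*Consequently,*
$$q_i(T)=\max_{\text{paths ending at }i}\ \sum_k\bigl(a_k(t_k)-1\bigr). \tag{3}$$

*Proof.* Overflows never decrease, so (1) gives "$\ge$" in (2). For equality, it suffices to show that $q_k(t)>q_k(t-1)$ implies $z_k(t)=0$. For $t\ge1$ we have just seen this. At $t=0$ there are no tombstones, and $q_k(0)>0$ implies that slot $k$ is not free.

Applying (2) along a path gives "$\ge$" in (3). For equality, start at $(k,t)=(i,T)$ and repeatedly move to $(k,t-1)$ or $(k-1,t)$, whichever attains the maximum in (2). We cannot move left $n$ times in a row, since that would give $q_k(t)=q_{k-n}(t)+|A_t|-n<q_k(t)$. So we reach $t=-1$, and the left moves form a path whose sum is $q_i(T)$. ∎

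**Costs.** The definitions give three facts.

- A query or deletion with home $i$ costs at most $q_i+2$. A negative query costs at least $q_i$.
- An insertion visits $q_{i-1}\le q_i+1$ slots with homes below $i$, then some keys with homes in $[i,p]$, and then a hole at or after slot $p$. In terms of the values just before the insertion, its cost is at least $\Delta$ and at most $q_i+2+\sum_{k=i}^p a_k$.
- The displacements in the window satisfy
$$\sum_{\text{insertions}}\Delta=\sum_{k=1}^n\bigl(q_k(T)-q_k(0)\bigr). \tag{4}$$

Since $q_k\le n+R$, every operation costs $O(n)$. In proving the upper bounds we may therefore assume that $n/x$ exceeds a large constant.

## 3. Two estimates

For a fixed set $B$ of keys and $\delta>0$, let
$$W_i(B,\delta)=\max_{j\le i}\ \sum_{k=j+1}^{i}\bigl(X_k(B)-\delta\bigr).$$
Let $W_i^*(B,\delta)$ be its mirror image, the maximum over possibly empty intervals starting at $i$. The two have the same distribution, which does not depend on $i$.

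**Lemma 2.** $\ \mathbb E\,W_i(B,\delta)\le |B|/(2\delta n)$.

*Proof.* We have $W_i=\max\{0,\,W_{i-1}+X_i-\delta\}$. In both cases,
$$W_i^2+2\delta W_i\le (W_{i-1}+X_i)^2 .$$
Take expectations and cancel $\mathbb EW_i^2=\mathbb EW_{i-1}^2$. Since $\mathbb EX_i^2\le|B|/n$,
$$2\delta\,\mathbb EW_i\le 2\,\mathbb E[W_{i-1}X_i]+|B|/n .$$
Any $n$ consecutive terms $X_k-\delta$ have negative sum, so only intervals shorter than $n$ matter in $W_{i-1}$. These contain no column congruent to $i$. Hence resetting the hash of a key $u$ to $i$ cannot increase $W_{i-1}$, and $\mathbb E[W_{i-1}\mid h(u)\equiv i]\le\mathbb EW_{i-1}$. Summing over $u\in B$ gives $\mathbb E[W_{i-1}X_i]\le0$. ∎

The second estimate bounds what a path can gain by moving through time.

**Lemma 3.** *Suppose the window has at most $R=\rho n$ insertions and $|A_t|\le\mu n$ for all $t$. For $0<\delta\le1/2$, let*
$$V_i=\max_{\text{paths ending at }i}\ \sum_k\bigl(a_k(t_k)-\mu-X_k(A_0)-3\delta\bigr).$$
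*Then $\mathbb EV_i=O\bigl((1+\rho/\delta)\log^3(1/\delta)\bigr)$.*

*Proof.* **Step 1: group the times.** Ignore every deletion after the $R$-th. This only enlarges the sets $A_t$. Those that change still have size at most $|A_0|$, because there are at most $R$ insertions. After removing or adding idle steps, we may therefore assume $T=2R$.

Put $b=\lceil\delta n\rceil$ and $K=\lceil T/b\rceil$, so that $Kb\le(2\rho+\delta)n$ and $K\le3/\delta$. For $0\le s\le K$, let $B_s$ be the union of the $A_t$ with $\lceil t/b\rceil=s$. Then $B_0=A_0$ and $|B_s|\le(\mu+\delta)n$. Also, $B_s$ and $B_{s-w}$ differ in at most $(w+1)b\le2wb$ keys for $w\ge1$.

Consider a path with $\ell$ columns, and put $r_k=\lceil t_k/b\rceil$. Its sum in $V_i$ is at most
$$\sum_k\bigl(X_k(B_{r_k})-X_k(B_0)\bigr)-2\delta\ell. \tag{$*$}$$

**Step 2: expand in binary.** For $1\le s\le K$, let $w_s$ be the largest power of two dividing $s$. For an interval $J$, put
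$$Y_s(J)=\sum_{k\in J}\bigl(X_k(B_s)-X_k(B_{s-w_s})\bigr).$$
Reduce $r_k$ to $0$ by repeatedly erasing its lowest 1-bit. This takes at most $L=\lfloor\log K\rfloor+1$ steps, and it uses the step $s\to s-w_s$ exactly when $s\le r_k<s+w_s$. Since $r_k$ is monotone in $k$, the columns that use this step form an interval $J_s$. So the sum in $(*)$ telescopes to $\sum_sY_s(J_s)$, and $\sum_s|J_s|\le L\ell$.

For an interval $J\subset(-\infty,i]$, let $d(J)=i+1-\min J$, with $d(\emptyset)=0$. Since $d(J_s)\le\ell$, we obtain
$$V_i\le\sum_{s=1}^K M_s,\qquad\text{where}\quad M_s=\max_{J}\Bigl(Y_s(J)-\frac{\delta|J|}{L}-\frac{\delta\,d(J)}{K}\Bigr).$$

**Step 3: take an exponential moment.** Put $v_s=2w_sb/n\in[2\delta,6]$ and $\lambda=\delta/(Lv_s)\le1$. The variable $Y_s(J)$ is a sum of at most $v_sn$ independent terms, one for each key in which $B_s$ and $B_{s-w_s}$ differ. Full laps of $J$ around the table contribute zero. So each term has the form $\pm(\xi-\mathbb E\xi)$, where $\xi$ is an indicator with mean at most $|J|/n$. From $\mathbb Ee^{\pm\lambda(\xi-\mathbb E\xi)}\le e^{\lambda^2\mathbb E\xi}$ we get
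$$\mathbb Ee^{\lambda Y_s(J)}\le e^{\lambda^2v_s|J|}=e^{\lambda\delta|J|/L}.$$
At most $d+1$ intervals have $d(J)=d$. Bounding the maximum by a sum gives
$$\mathbb Ee^{\lambda M_s}\le\sum_{d\ge0}(d+1)e^{-\lambda\delta d/K}=(1-e^{-\lambda\delta/K})^{-2}\le\delta^{-O(1)}.$$
By Jensen's inequality, $\mathbb EM_s=O(Lv_s\delta^{-1}\log(1/\delta))$.

Each power of two $w\le K$ divides at most $K/w$ values of $s$. Hence $\sum_sw_s\le KL$ and $\sum_sv_s\le2(2\rho+\delta)L$. Summing over $s$ and using $L=O(\log(1/\delta))$ proves the lemma. ∎

## 4. The upper bounds

Consider the insertion of a key $u$, with home $i$, into the current set $A$. Then
$$\sum_{k=i}^pN_k(A)\le2(\Delta+1)+W_i^*(A,1).$$
Since $u\notin A$, the home $i$ is independent of the hashes of $A$. Lemma 2 therefore gives
$$\mathbb E[\text{cost of the insertion}]\le\mathbb E\,q_{h(u)}(T)+2\,\mathbb E\Delta+5. \tag{5}$$
Let $\bar q=\sup_u\mathbb E\,q_{h(u)}(T)$. Let $\bar c=\mathbb E[q_i(T)-q_i(0)]$, which by symmetry does not depend on $i$. The cost bounds, (4) and (5) give
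$$Q\le\bar q+2,\qquad \frac{\bar c}{\rho}\le I\le\bar q+\frac{2\bar c+O(1)}{\rho}. \tag{6}$$

**Proof of Theorem 1.** Take $\mu=1-\varepsilon$ and $\delta=\varepsilon/5\ge1/n$. Fix a key $u$, and use primes for the workload with $u$ removed. A path with $\ell$ columns has at most $1+\delta\ell$ columns congruent to $h(u)$. So along every path,
$$\sum_k\bigl(a_k(t_k)-1\bigr)\le1+\sum_k\bigl(X_k(A_0')-\delta\bigr)+\sum_k\bigl(a_k'(t_k)-\mu-X_k(A_0')-3\delta\bigr).$$
By (3), for every $i$,
$$q_i(T)\le1+W_i(A_0',\delta)+V_i' .$$
The right side does not involve $h(u)$, so its expectation is the same for $i=h(u)$ as for a fixed $i$. By Lemmas 2 and 3, that expectation is
$$O\bigl(x+(1+\rho x)\log^3x\bigr)=O(x+\rho x\log^3x).$$
This bounds both $\bar q$ and $\bar c$, and (6) finishes the proof. ∎

*An unfinished window does not affect the amortized bound.* The proof applies to windows with at most $R$ insertions, so $m$ insertions cost at most $m+R$ times the bound on $I$. This suffices when $m\ge R/2$. If $m<R/2$ and the table starts empty, let $B$ be the set of all inserted keys. By (3), $q_i(T)\le W_i(B,1/2)$, so $\bar c\le m/n$. By (4), the expected total displacement is at most $m$, and (5) applies.

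**Proof of the upper bounds in Theorem 2.** The bounds on $Q$ and $\bar q$ follow from the proof above, since $\rho\le\sqrt\rho$. To bound $\bar c$, take $\mu=1-\varepsilon$, $\theta=\sqrt\rho$ and $3\delta=\theta\varepsilon/2$. Writing $X_k=X_k(A_0)$, we have the identity
$$a_k(t_k)-1=(1-\theta)(X_k-\varepsilon)+\theta(X_k-\varepsilon/2)+\bigl(a_k(t_k)-\mu-X_k-3\delta\bigr).$$
The window starts at load exactly $1-\varepsilon$, so (3) at time $0$ gives $q_i(0)=W_i(A_0,\varepsilon)$. Summing the identity along a path yields
$$q_i(T)\le q_i(0)+\theta\,W_i(A_0,\varepsilon/2)+V_i .$$
By Lemmas 2 and 3 and $\rho=\Omega(1/x)$, we get $\bar c=O(x\sqrt\rho\,\log^3x)$. Now apply (6). ∎

## 5. Graveyard hashing

**Proof of Theorem 3.** Consider a window that starts at load $1-\varepsilon$. Its load stays at $1-\Theta(\varepsilon)$, and the rebuild costs $O(x)$ per update. Let $g_k$ be the number of planted tombstones with home $k$. Every interval $J$ of length at most $n$ satisfies $\sum_{k\in J}g_k=\varepsilon|J|/2\pm O(1)$. Let $C$ be the set of keys inserted in the window, so $|C|\le\varepsilon n/4$. Fix an operation on a key $u$, and let $i=h(u)$.

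*Overflow.* Regard the planted tombstones as keys that are deleted at once. Then (3) gives
$$q_i(T)\le\max_{j\le i}\sum_{k=j+1}^i\bigl(N_k(A_0\cup C)+g_k-1\bigr).$$
A full lap has negative sum, so only intervals shorter than $n$ matter. Since $|A_0\cup C|\le(1-3\varepsilon/4)n$, the right side is at most $W_i((A_0\cup C)\setminus\{u\},\varepsilon/4)+O(1)$. By Lemma 2, its expectation is $O(x)$. This settles queries and deletions. By (5), it remains to show that an insertion has $\mathbb E\Delta=O(x)$.

*Displacement.* Let $t$ be the time just after the insertion, and put $c_k=q_k(t)-q_k(0)$. If $c_k>0$, then (2), applied at the last increase of $q_k$ up to time $t$, gives
$$q_k(t)\le q_{k-1}(t)+N_k(A_0)+N_k(C)-1.$$
By (1), $q_k(0)\ge q_{k-1}(0)+N_k(A_0)+g_k-1$. Subtracting,
$$c_k>0\quad\Longrightarrow\quad c_k-c_{k-1}\le N_k(C)-g_k. \tag{7}$$
The right side has negative sum over a full lap, so every lap contains a $k$ with $c_k=0$.

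Suppose $\Delta>0$, so that $c_k>0$ on $[i,p)$. Extend this interval to the left to a maximal interval $J$ on which $c_k>0$. Then $\Delta\le|J|<n$. Summing (7) over $J$, with $C'=C\setminus\{u\}$, gives
$$0\le\sum_{k\in J}\bigl(N_k(C)-g_k\bigr)\le\sum_{k\in J}\bigl(X_k(C')-\varepsilon/8\bigr)-\varepsilon|J|/8+O(1).$$
Splitting $J$ at $i$, we conclude that
$$\varepsilon\Delta/8\le W_{i-1}(C',\varepsilon/8)+W_i^*(C',\varepsilon/8)+O(1).$$
By Lemma 2, the right side has expectation $O(1)$. ∎

## 6. The lower bounds in Theorem 2

We may assume that $x$ is large, since for bounded $x$ the claims say only that an operation costs $\Omega(1)$. Put $\ell=\lfloor(x/300)^2\rfloor$ and $m=\rho\ell=\Omega(x)$, and let
$$D=\max_{0\le t_1\le\dots\le t_\ell\le T}\ \sum_{k=1}^\ell\bigl(a_k(t_k)-a_k(0)\bigr).$$

**Lemma 4.** $\ \mathbb ED=\Omega(\sqrt m\,\log^{3/4}m)$.

*Proof.* Suppose exactly one key of the $s$-th deletion–insertion pair hashes into $[1,\ell]$, say to $k$. Then draw a dot at $(k/\ell,s/R)$, with sign $+1$ if that key is the inserted one and $-1$ otherwise. Swapping the two hashes of a pair preserves their distribution. So, given the positions of the dots, the signs are independent and fair.

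The expected number of pairs with both hashes in $[1,\ell]$ is $R\ell^2/n^2\le1$, so we may ignore them. A nondecreasing $f:[0,1]\to[0,1]$ defines a path by $t_k=2\lfloor Rf(k/\ell)\rfloor$. It therefore suffices to construct such an $f$ for which the dots on or below the graph have a large expected signed count.

*Construction.* Let $L=\lfloor\frac14\log_3m\rfloor$ and $\eta=1/(12\sqrt L)$. Start with $f_0(y)=y/2$. In round $j=0,\dots,L-1$, the function $f_j$ is linear on each of $3^j$ equal intervals. Over each interval, the strip
$$\{(y,z):f_j(y)<z\le f_j(y)+\eta3^{-j}\}$$
is a parallelogram. Call the interval *active* if the slope of $f_j$ there is at least $2\eta$.

For each active interval, cut its parallelogram into $3\times3$ equal half-open cells and reveal the signed count $Z$ of the central cell. If $Z>0$, add to $f_j$ the trapezoid that vanishes at both ends of the interval and equals $\frac23\eta3^{-j}$ on its middle third. If $Z=0$, toss a fair coin to decide whether to add it. The result of the round is $f_{j+1}$.

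Slopes change by at most $2\eta$, and only on active intervals, so $f_{j+1}$ is nondecreasing. The new strip lies inside the old one. It passes above the central cell if we added the trapezoid, and below it otherwise. Hence the revealed cells are disjoint, $f_L$ takes values in $[0,1]$, and each revealed cell contributes $\max(Z,0)$ to the count under $f_L$. The unrevealed signs remain fair and contribute zero in expectation.

*Most intervals are active.* The change in slope in round $j$ has mean zero on each interval of that round. So $\int_0^1(f_j'-\frac12)^2\le4\eta^2j\le1/36$. On an inactive interval, $|f_j'-\frac12|\ge1/3$. Thus at least three quarters of the intervals in every round are active.

*The gain from one cell.* Given the dot positions and all earlier decisions, each decision is a fair coin. So the choice of cells is independent of the positions.

A cell in round $j$ has width $\ell3^{-j-1}$ in columns and height $\eta R3^{-j-1}$ in rows. Both are at least $\eta m^{3/4}\ge2$, because $\ell,R\ge m$. Each lattice point holds a dot with probability $2(1-\ell/n)/n\ge1/n$. So the number $\nu$ of dots in the cell is a sum of independent indicators, one per row, with mean $\Omega(\eta m9^{-j})$. This mean is large, since $9^j\le\sqrt m$. By Chebyshev's inequality, $\nu\ge\mathbb E\nu/2$ with probability at least $1/2$.

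A sum of $\nu$ fair signs has expected positive part $\Omega(\sqrt\nu)$. So the cell contributes $\Omega(3^{-j}\sqrt{\eta m})$ in expectation. Summing over cells and rounds gives $\Omega(L\sqrt{\eta m})=\Omega(\sqrt m\,L^{3/4})$. ∎

**Proof of the lower bounds.** By (3), $q_0(0)\ge\sum_{-x^2<k\le0}(a_k(0)-1)$. The sum is a shifted binomial variable with mean $-(1+o(1))x$ and variance $(1+o(1))x^2$. By the central limit theorem, for large $x$,
$$\Pr[q_0(0)\ge x]\ge1/50. \tag{8}$$

Let $S_j=\sum_{k=1}^j(a_k(0)-1)$ and $G=\max_{0\le j\le\ell}(-S_j)$. Writing $-S_j=-S_\ell+(S_\ell-S_j)$ shows that
$$G\le-S_\ell+W_\ell(A_0,\ell^{-1/2})+\sqrt\ell .$$
By Lemma 2, $\mathbb EG\le\varepsilon\ell+2\sqrt\ell\le x/100$. By (8) and Markov's inequality, the event $F=\{q_0(0)\ge G\}$ has probability at least $1/100$.

On $F$, recurrence (2) gives $q_\ell(0)=q_0(0)+S_\ell$. It also gives $q_\ell(T)\ge q_0(0)+S_\ell+D$ always. Therefore, by Cauchy–Schwarz,
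$$\bar c\ge\mathbb E[D\,\mathbf 1_F]\ge\frac{\mathbb ED}{100}-\sqrt{\operatorname{Var}D}.$$

The Efron–Stein inequality [7] states that $\operatorname{Var}D\le\frac12\sum_u\mathbb E(D-D^{(u)})^2$, where $D^{(u)}$ is the value of $D$ after resampling $h(u)$. Only the $2R$ updated keys matter. Resampling one of them changes $D$ by at most $1$, and only if its old or new hash lies in $[1,\ell]$. Thus $\operatorname{Var}D\le2R\ell/n=2m$, and Lemma 4 gives
$$\bar c=\Omega(\sqrt m\,\log^{3/4}m)=\Omega(x\sqrt\rho\,\log^{3/4}x).$$

The bound on $I$ follows from (6). A negative query for a new key at the end of the window has expected cost at least $\mathbb E\,q_0(T)$, which by (8) is at least $x/50+\bar c$. ∎

## References

1. M. A. Bender, B. C. Kuszmaul and W. Kuszmaul. Linear probing revisited: Tombstones mark the death of primary clustering. arXiv:2107.01250, 2021. Conference version in FOCS 2021. Numbering refers to the arXiv version.
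2. M. Braverman and W. Kuszmaul. Tight analyses of ordered and unordered linear probing. FOCS 2024; arXiv:2501.11582.
3. S. Janson and A. Viola. A unified approach to linear probing hashing with buckets. *Algorithmica* 75, 2016; arXiv:1410.5967.
4. J. F. C. Kingman. Some inequalities for the queue GI/G/1. *Biometrika* 49, 1962.
5. D. E. Knuth. Notes on "open" addressing. Unpublished memorandum, 1963.
6. P. W. Shor. The average-case analysis of some on-line algorithms for bin packing. *Combinatorica* 6, 1986.
7. J. M. Steele. An Efron–Stein inequality for nonsymmetric statistics. *Annals of Statistics* 14, 1986.
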